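\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{condAzero}{(A0)}
\newtheorem*{condAone}{(A1)}
\newtheorem*{condAtwo}{(A2)}
\newtheorem*{condD}{(D)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb R}
\newcommand{\sL}{\mathscr L}
\newcommand{\cB}{\mathcal B}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Green function for the Stokes system]
{The Green function for the Stokes system from a mean value formula}
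\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J08, 35J57, 35R05}
\keywords{Stokes system; Green function; measurable coefficients;
reproducing kernel}

\begin{abstract}
We give a short proof of the theorem of Choi and Lee on the existence,
symmetry, and size of the Green function for the stationary Stokes system with
bounded measurable coefficients in a bounded Lipschitz domain of $\bR^n$,
$n\ge3$. We replace the Dirac mass by a kernel that reproduces the solutions of
the homogeneous adjoint system in a small ball. The resulting velocity field is
equal to the Green function outside the ball, and the theorem follows from the
energy estimate and a geometric series. No Caccioppoli inequality, Campanato
iteration, or compactness argument is used. We also recover the global
pointwise bound. All constants in the velocity estimates are independent of the
domain.
\end{abstract}
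\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\bR^n$, $n\ge3$. This paper concerns the
Stokes problem
\begin{equation}\tag{SP}\label{SP}
\left\{
\begin{aligned}
\sL u+Dp&=f+D_\alpha f_\alpha &&\text{in }\Omega,\\
\dv u&=g &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\sL u=-D_\alpha(A_{\alpha\beta}D_\beta u)$ and repeated indices are
summed. The $n\times n$ matrices $A_{\alpha\beta}=(a^{ij}_{\alpha\beta}(x))$
are measurable, possibly nonsymmetric, and for some $\lambda\in(0,1]$ they obey
\[
a^{ij}_{\alpha\beta}\xi^j_\beta\xi^i_\alpha\ge\lambda\abs{\xi}^2,\qquad
\abs{a^{ij}_{\alpha\beta}\xi^j_\beta\eta^i_\alpha}
\le\lambda^{-1}\abs{\xi}\abs{\eta},\qquad \xi,\eta\in\bR^{n\times n}.
\]
We write (SP$^*$) for the same problem with the adjoint operator
$\sL^*u=-D_\alpha(A_{\beta\alpha}^{\tr}D_\beta u)$.

Choi and Lee \cite[Theorem 2.1]{CL} proved that \eqref{SP} has a Green function
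$(G,\Pi)$, with the expected estimates near the pole, when $\Omega$ is
Lipschitz and solutions of the homogeneous systems satisfy an interior H\"older
estimate. Our purpose is to give a simpler proof of this theorem; see Theorem
\ref{thm1}. The same method gives their global bound
$\abs{G(x,y)}\le C\abs{x-y}^{2-n}$ of \cite[Theorem 2.3]{CL}; see Theorem
\ref{thm2}. The remaining results of \cite{CL}, which concern $L^q$-estimates
and verify the hypotheses for VMO coefficients, are neither used nor reproved.

Green functions for scalar equations with measurable coefficients go back to
Littman--Stampacchia--Weinberger \cite{LSW} and Gr\"uter--Widman \cite{GW}.
Hofmann--Kim \cite{HK} treated elliptic systems under an interior H\"older
estimate, and Kang--Kim \cite{KK} obtained global bounds. The scheme of
\cite{GW,HK} is to solve the equation with right-hand side
$\abs{B_r}^{-1}1_{B_r(y)}$, to estimate these averaged Green functions
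uniformly in $r$, and to extract a convergent subsequence. It was carried over
to the Stokes system in \cite{CL}, and then by Choi--Yang \cite{CY} to unbounded
domains and by Choi--Dong--Kim \cite{CDK} to the conormal problem. Choi \cite{C}
extended the existence theorem to bounded domains in which the divergence
equation is solvable, under a continuity assumption on solutions. For elliptic
systems there are other routes. Ros\'en \cite{R} defines the fundamental
solution by duality from point values of solutions, using functional calculus
and assuming only continuity and local boundedness. Barton \cite{B} obtains it
as the kernel of the solution operator by passing to operators of higher order.

We keep the averaged Green function and the duality identity of
\cite{GW,HK,CL}, but change the average. Point evaluation is $L^2$-bounded on
the solutions of the homogeneous adjoint system in $B_r(y)$. Hence there is a
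function $\phi_r$, with $\norm{\phi_r}_{L^2}\le Cr^{-n/2}$, such that
\[
u^k(y)=\int_{B_r(y)}\phi_r\cdot u\,dx
\]
for all these solutions. Let $v_r$ be the velocity produced by the force
$\phi_r$. The key fact is that \emph{outside $B_r(y)$ the field $v_r$ does not
change when $r$ is decreased}. So $v_r$ already is the $k$-th column of
$G(\cdot,y)$ there. The estimate of $G$ away from the pole is then the energy
estimate for $v_r$, convergence as $r\to0$ comes from a geometric series, and
the symmetry of $G$ is a single identity between two finite energy solutions.

This removes most steps of the proof in \cite{CL}. We do not need the
Caccioppoli inequality and its pressure estimates, the Campanato iteration for
the inhomogeneous system, the improvement of the local bound from $L^2$ to
$L^1$, or the cut-off argument on annuli. Nor do we need weak compactness, the
Arzel\`a--Ascoli theorem, or the divergence equation in $L^q$ for $q\ne2$. Apart
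from textbook facts, the only result quoted is the $L^2$-solvability of the
divergence equation in $\Omega$.

The ideas behind the construction are classical. For the Laplace equation the
key fact is Newton's theorem that a homogeneous ball attracts like a point mass.
The function $\phi_r$ is a reproducing kernel in the sense of Aronszajn
\cite{A}; for such kernels in elliptic theory see Bergman--Schiffer \cite{BS}.
Regularized Dirac masses that reproduce polynomials play a similar role in
finite element analysis \cite{S}. We have not seen the present construction in
the literature.

Section \ref{sec2} contains the definitions and the two theorems. In Section
\ref{sec3} we establish $L^2$-solvability and the mean value formula. The
theorems are proved in Section \ref{sec4}.

\section{Main results}\label{sec2}

Put $d_x=\dist(x,\partial\Omega)$, $\Omega_r(x)=\Omega\cap B_r(x)$,
$2^*=2n/(n-2)$, and $2_*=2n/(n+2)$. The average of $g$ over $E$ is
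$(g)_E=\fint_Eg\,dx$, and $L^q_0(\Omega)$ consists of the functions in
$L^q(\Omega)$ with average zero. We abbreviate
$\norm{\cdot}_q=\norm{\cdot}_{L^q(\Omega)}$ and set
\[
a(u,\varphi)=\int_\Omega A_{\alpha\beta}D_\beta u\cdot D_\alpha\varphi\,dx.
\]
A weak solution of \eqref{SP} is a pair
$(u,p)\in W^{1,2}_0(\Omega)^n\times L^2_0(\Omega)$ with $\dv u=g$ and
\[
a(u,\varphi)-\int_\Omega p\dv\varphi\,dx
=\int_\Omega(f\cdot\varphi-f_\alpha\cdot D_\alpha\varphi)\,dx,
\qquad\forall\varphi\in W^{1,2}_0(\Omega)^n.
\]
For (SP$^*$), $a(u,\varphi)$ is replaced by $a(\varphi,u)$. We call $u$ an
\emph{$\sL$-null solution} in a ball $B\subset\Omega$ if $u\in W^{1,2}(B)^n$,
$\dv u=0$, and $\sL u+Dp=0$ weakly in $B$ for some $p\in L^2(B)$. Null solutions
for $\sL^*$ are defined likewise.

\begin{definition}[Green function]\label{def}
Let $G$ and $\Pi$ be functions on $\Omega\times\Omega$ with values in
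$\bR^{n\times n}$ and $\bR^n$, and let $G^{\cdot k}$ be the $k$-th column of
$G$. The pair $(G,\Pi)$ is a Green function for \eqref{SP} if the following hold
for $y\in\Omega$.
\begin{enumerate}[a)]
\item $G(\cdot,y)\in W^{1,1}_0(\Omega)^{n\times n}$,
$\Pi(\cdot,y)\in L^1_0(\Omega)^n$, and $G(\cdot,y)$ is of class $W^{1,2}$ in
$\Omega\setminus B_R(y)$ for each $R>0$.
\item For $1\le k\le n$ we have $\dv G^{\cdot k}(\cdot,y)=0$ in $\Omega$ and
\[
a\big(G^{\cdot k}(\cdot,y),\varphi\big)
-\int_\Omega\Pi^k(\cdot,y)\dv\varphi\,dx=\varphi^k(y),
\qquad\forall\varphi\in C^\infty_0(\Omega)^n.
\]
\item The weak solution $(u,p)$ of (SP$^*$) with
$f,f_\alpha\in L^\infty(\Omega)^n$ and $g\in L^\infty_0(\Omega)$ satisfies
\begin{equation}\label{rep}
u(y)=\int_\Omega\big(G(\cdot,y)^{\tr}f-D_\alpha G(\cdot,y)^{\tr}f_\alpha
-\Pi(\cdot,y)g\big)\,dx.
\end{equation}
\end{enumerate}
Exchanging $\sL$ and $\sL^*$ gives the definition for (SP$^*$).
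\end{definition}

\begin{remark}
This is \cite[Definition 2.1]{CL}. The two arguments of $\Pi$ are interchanged
in the statement of c) there; \eqref{rep} is the formula derived in the proof in
\cite{CL}. We shall obtain \eqref{rep} at every $y\in\Omega$, for a continuous
representative of $u$.
\end{remark}

\subsection{Existence of the Green function}
The hypotheses are those of \cite{CL}.

\begin{condAzero}
There are $R_1,K_1>0$ such that, whenever $x_0\in\partial\Omega$ and
$0<r\le R_1$, one has $\Omega_r(x_0)=\{x\in B_r(x_0):x_1>\psi(x')\}$ in suitable
coordinates, for a function $\psi$ with Lipschitz constant at most $K_1$.
\end{condAzero}

\begin{condAone}
There are $\mu\in(0,1]$ and $A_1>0$ such that, whenever $x_0\in\Omega$ and
$0<R\le d_{x_0}$, every $\sL$-null or $\sL^*$-null solution $u$ in $B_R(x_0)$
satisfies
\[
[u]_{C^\mu(B_{R/2}(x_0))}\le
A_1R^{-\mu}\bigg(\fint_{B_R(x_0)}\abs{u}^2\,dx\bigg)^{1/2}.
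\]
\end{condAone}

Under (A1), null solutions have continuous representatives, and point values
always refer to these.

\begin{theorem}\label{thm1}
Suppose that $n\ge3$, $\diam\Omega\le K_0$, and \textup{(A0)}, \textup{(A1)}
hold. Then \eqref{SP} and \textup{(SP$^*$)} have Green functions $(G,\Pi)$ and
$(G^*,\Pi^*)$, and
\begin{equation}\label{sym}
G(x,y)=G^*(y,x)^{\tr}\qquad\text{for all }x,y\in\Omega,\ x\ne y.
\end{equation}
For each $y\in\Omega$, the function $G(\cdot,y)$ is continuous in
$\Omega\setminus\{y\}$, and
\begin{equation}\label{ptw}
\abs{G(x,y)}\le C\abs{x-y}^{2-n}\qquad\text{if }0<\abs{x-y}<d_y/2.
\end{equation}
In addition, for $0<R\le d_y$:
\begin{enumerate}[i)]
\item $\norm{G(\cdot,y)}_{L^{2^*}(\Omega\setminus B_R(y))}
+\norm{DG(\cdot,y)}_{L^2(\Omega\setminus B_R(y))}\le CR^{1-n/2}$;
\item $\abs{\{x\in\Omega:\abs{G(x,y)}>t\}}\le Ct^{-n/(n-2)}$ if $t>d_y^{2-n}$;
\item $\abs{\{x\in\Omega:\abs{D_xG(x,y)}>t\}}\le Ct^{-n/(n-1)}$ if
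$t>d_y^{1-n}$;
\item $\norm{G(\cdot,y)}_{L^q(B_R(y))}\le C_qR^{2-n+n/q}$ if $1\le q<n/(n-2)$;
\item $\norm{DG(\cdot,y)}_{L^q(B_R(y))}\le C_qR^{1-n+n/q}$ if $1\le q<n/(n-1)$;
\item $\norm{\Pi(\cdot,y)}_{L^q(\Omega)}\le C_{y,q}$ if $1\le q<n/(n-1)$.
\end{enumerate}
Here $C=C(n,\lambda,A_1)$, $C_q=C_q(n,\lambda,A_1,q)$, and $C_{y,q}$ depends
only on $n$, $\lambda$, $A_1$, $q$, $K_0$, $K_1$, $R_1$, and $d_y$. The pair
$(G^*,\Pi^*)$ obeys the same bounds.
\end{theorem}

In \cite{CL} the constants $C$ and $C_q$ may also depend on $\mu$, $K_0$, $K_1$,
and $R_1$.

\subsection{Global estimate of the Green function}
The restriction in \eqref{ptw} can be dropped if solutions are locally bounded
up to the boundary in the following sense.

\begin{condAtwo}
There is $A_2>0$ such that the weak solution of \eqref{SP} or (SP$^*$) with
$f\in L^\infty(\Omega)^n$, $f_\alpha=0$, and $g=0$ satisfies
\[
\norm{u}_{L^\infty(\Omega_{R/2}(x_0))}\le
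A_2\big(R^{-n/2}\norm{u}_{L^2(\Omega_R(x_0))}
+R^2\norm{f}_{L^\infty(\Omega_R(x_0))}\big)
\]
for all $x_0\in\Omega$ and $0<R<\diam\Omega$.
\end{condAtwo}

\begin{theorem}\label{thm2}
If \textup{(A2)} holds in addition to the hypotheses of Theorem \ref{thm1}, then
\[
\abs{G(x,y)}\le C(n,\lambda,A_2)\abs{x-y}^{2-n}
\qquad\text{for all }x,y\in\Omega,\ x\ne y.
\]
\end{theorem}

\section{Some auxiliary results}\label{sec3}

\subsection{$L^2$-solvability}
A domain with $\diam\Omega\le K_0$ that satisfies (A0) has the following
property, with $K=K(n,K_0,K_1,R_1)$. This is Bogovski\u{\i}'s theorem \cite{Bo};
see also \cite[Theorem 4.1]{ADM}.

\begin{condD}
There is a linear map $\cB:L^2_0(\Omega)\to W^{1,2}_0(\Omega)^n$ with
$\dv\cB g=g$ and $\norm{D\cB g}_2\le K\norm{g}_2$.
\end{condD}

The next lemma is standard. We include the proof for completeness.

\begin{lemma}\label{lem:L2}
Assume \textup{(D)}, and let $f\in L^{2_*}(\Omega)^n$,
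$f_\alpha\in L^2(\Omega)^n$, $g\in L^2_0(\Omega)$. Then each of \eqref{SP} and
\textup{(SP$^*$)} has exactly one weak solution $(u,p)$. If $f_\alpha=0$ and
$g=0$, then, with $C=C(n,\lambda)$,
\begin{equation}\label{energy}
\norm{u}_{2^*}+\norm{Du}_2\le C\norm{f}_{2_*},\qquad
\norm{p}_2\le CK\norm{f}_{2_*}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat \eqref{SP}. Let
$V=\{\varphi\in W^{1,2}_0(\Omega)^n:\dv\varphi=0\}$. By the Lax--Milgram theorem
there is a unique $u\in\cB g+V$ for which the functional
\[
\ell(\varphi)=a(u,\varphi)
-\int_\Omega(f\cdot\varphi-f_\alpha\cdot D_\alpha\varphi)\,dx
\]
vanishes on $V$. There is also a unique $p\in L^2_0(\Omega)$ with
$\int_\Omega p\psi\,dx=\ell(\cB\psi)$ for all $\psi\in L^2_0(\Omega)$. Any weak
solution must be this pair. Conversely, $\varphi-\cB\dv\varphi\in V$ for
$\varphi\in W^{1,2}_0(\Omega)^n$, so
$\ell(\varphi)=\int_\Omega p\dv\varphi\,dx$ and $(u,p)$ is a weak solution. When
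$f_\alpha=0$ and $g=0$, the identities $\ell(u)=0$ and
$\norm{p}_2^2=\ell(\cB p)$ give \eqref{energy}, by ellipticity and the Sobolev
inequality $\norm{\varphi}_{2^*}\le C(n)\norm{D\varphi}_2$.
\end{proof}

\subsection{A mean value formula}

\begin{lemma}\label{lem:mv}
Assume \textup{(A1)}. Let $y\in\Omega$, $0<r\le d_y$, and $1\le k\le n$. There
is $\phi_r=\phi_{r;y,k}\in L^2(\Omega)^n$, vanishing outside $B_r(y)$, such that
$\norm{\phi_r}_2\le Cr^{-n/2}$ and
\begin{equation}\label{mv}
\int_\Omega\phi_r\cdot u\,dx=u^k(y)
\qquad\text{for every $\sL^*$-null solution $u$ in $B_r(y)$}.
\end{equation}
Moreover, every function $u\in L^2(\Omega)^n$ with a finite value at $y$
satisfies
\begin{equation}\label{delta}
\bigg|\int_\Omega\phi_r\cdot u\,dx-u^k(y)\bigg|
\le C\bigg(\fint_{B_r(y)}\abs{u-u(y)}^2\,dx\bigg)^{1/2}.
\end{equation}
Here $C=C(n,A_1)$. There is a function $\phi^*_{r;y,k}$ with the same properties
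for $\sL$-null solutions.
\end{lemma}

\begin{proof}
Let $u$ be an $\sL^*$-null solution in $B_r(y)$. Averaging
$\abs{u(y)}\le\abs{u(x)}+\abs{u(x)-u(y)}$ over $x\in B_{r/2}(y)$ and using (A1),
we get
\begin{equation}\label{moser}
\abs{u(y)}\le(2^{n/2}+A_1)\bigg(\fint_{B_r(y)}\abs{u}^2\,dx\bigg)^{1/2}.
\end{equation}
Thus $u\mapsto u^k(y)$ is a linear functional of norm at most $Cr^{-n/2}$ on a
subspace of $L^2(B_r(y))^n$. The Riesz representation theorem, applied in the
closure of this subspace, provides $\phi_r$. Constant vectors are null
solutions, so the left side of \eqref{delta} equals
$\abs{\int_\Omega\phi_r\cdot(u-u(y))\,dx}$. The Cauchy--Schwarz inequality now
gives \eqref{delta}. The argument for $\sL$ is identical.
\end{proof}

\section{Proofs of main theorems}\label{sec4}

\subsection{Proof of Theorem \ref{thm1}}
The constants $C$ and $C_q$ below depend only on the quantities listed in the
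theorem.

\subsubsection{Averaged Green function}
Fix $y\in\Omega$ and $k\in\{1,\dots,n\}$, and write $B_r=B_r(y)$. For
$0<r\le d_y$, let $(v_r,\pi_r)=(v_{r;y,k},\pi_{r;y,k})$ be the weak solution of
\eqref{SP} with $f=\phi_r$, $f_\alpha=0$, and $g=0$. Thus $\dv v_r=0$ and
\begin{equation}\label{vr}
a(v_r,\varphi)-\int_\Omega\pi_r\dv\varphi\,dx=\int_\Omega\phi_r\cdot\varphi\,dx,
\qquad\forall\varphi\in W^{1,2}_0(\Omega)^n.
\end{equation}
Since $\norm{\phi_r}_{2_*}\le\abs{B_r}^{1/n}\norm{\phi_r}_2\le Cr^{1-n/2}$,
Lemma \ref{lem:L2} gives
\begin{equation}\label{en}
\norm{v_r}_{2^*}+\norm{Dv_r}_2\le Cr^{1-n/2},\qquad
\norm{\pi_r}_2\le CKr^{1-n/2}.
\end{equation}
Let $(u,p)$ be the weak solution of (SP$^*$) with data $f,f_\alpha,g$. Taking
$\varphi=u$ in \eqref{vr}, and testing the equation for $u$ with $v_r$, we
obtain
\begin{equation}\label{dual}
\int_\Omega\phi_r\cdot u\,dx
=\int_\Omega(v_r\cdot f-D_\alpha v_r\cdot f_\alpha-\pi_rg)\,dx.
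\end{equation}

\begin{lemma}\label{lem:newton}
If $0<\rho\le r\le d_y$, then almost everywhere in $\Omega\setminus B_r$ we have
$v_\rho=v_r$ and $Dv_\rho=Dv_r$, and $\pi_\rho-\pi_r$ is constant.
\end{lemma}

\begin{proof}
Take any $f,f_\alpha\in L^2(\Omega)^n$ and $g\in L^2_0(\Omega)$ that vanish in
$B_r$. Then $u$ is an $\sL^*$-null solution in $B_r$, hence in $B_\rho$. By
\eqref{mv}, the left side of \eqref{dual} equals $u^k(y)$ for both radii.
Therefore
\[
\int_{\Omega\setminus B_r}\big((v_\rho-v_r)\cdot f
-D_\alpha(v_\rho-v_r)\cdot f_\alpha-(\pi_\rho-\pi_r)g\big)\,dx=0.
\]
On $\Omega\setminus B_r$ the data are arbitrary, except that $g$ has integral
zero. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:cauchy}
If $0<\rho\le r\le d_y$, then
\begin{alignat}{2}
\norm{v_\rho-v_r}_q&\le C_qr^{2-n+n/q},&\qquad&1\le q<n/(n-2),\label{c1}\\
\norm{Dv_\rho-Dv_r}_q&\le C_qr^{1-n+n/q},&&1\le q<n/(n-1),\label{c2}\\
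\norm{\pi_\rho-\pi_r}_q&\le C_qKr^{1-n+n/q},&&1\le q<n/(n-1),\quad r\le d_y/2.
\label{c3}
\end{alignat}
\end{lemma}

\begin{proof}
First let $\rho\ge r/2$. By H\"older's inequality and \eqref{en}, the three
bounds hold for the norms in $L^q(B_r)$. By Lemma \ref{lem:newton}, the first
two differences vanish outside $B_r$. The third, $w=\pi_\rho-\pi_r$, has
integral zero over $\Omega$ and equals a constant $c$ outside $B_r$. If
$r\le d_y/2$, then $\abs{B_r}\le\abs{\Omega\setminus B_r}$, so
\[
\abs{c}\,\abs{\Omega\setminus B_r}=\bigg|\int_{B_r}w\,dx\bigg|
\le\abs{\Omega\setminus B_r}^{1-1/q}\norm{w}_{L^q(B_r)}.
\]
This says that $\norm{w}_{L^q(\Omega\setminus B_r)}\le\norm{w}_{L^q(B_r)}$, and
the case $\rho\ge r/2$ is proved.

In general, choose $m\ge0$ with $2^{-m-1}r<\rho\le2^{-m}r$, and add the
estimates along the radii $r,\,r/2,\dots,2^{-m}r,\,\rho$. The exponents of $r$
are positive, so each sum is bounded by a convergent geometric series.
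\end{proof}

\subsubsection{Construction of the Green function}
By Lemma \ref{lem:cauchy}, as $\rho\to0$ the pair $(v_\rho,\pi_\rho)$ converges
to a limit $(v,\pi)$ in $W^{1,q}_0(\Omega)^n\times L^q_0(\Omega)$ for every
$q\in[1,n/(n-1))$. The bounds \eqref{c1}--\eqref{c3} persist with $(v,\pi)$ in
place of $(v_\rho,\pi_\rho)$. By Lemma \ref{lem:newton},
\begin{equation}\label{agree}
v=v_r\quad\text{and}\quad Dv=Dv_r\quad\text{a.e. in }\Omega\setminus B_r,
\qquad 0<r\le d_y.
\end{equation}
The field $v_r$ is an $\sL$-null solution in every ball contained in
$\Omega\setminus B_r$. Hence $v$ has a representative that is continuous in
$\Omega\setminus\{y\}$. Using this representative, we define
\[
G^{\cdot k}(\cdot,y)=v,\qquad\Pi^k(\cdot,y)=\pi.
\]

We first check the estimates. Estimate i) is \eqref{en} combined with
\eqref{agree}. For iv) and v), write $v=(v-v_R)+v_R$. Apply \eqref{c1} and
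\eqref{c2} to the first term, and H\"older's inequality on $B_R$ with
\eqref{en} to the second. The same splitting on all of $\Omega$, with radius
$d_y/2$, gives
\begin{equation}\label{glob}
\norm{Dv}_q+\norm{\pi}_q\le
C_q(1+K)\big(d_y^{1-n+n/q}+\abs{\Omega}^{1/q-1/2}d_y^{1-n/2}\big),
\qquad 1\le q<\frac{n}{n-1},
\end{equation}
which contains vi). For $0<R\le d_y$, Chebyshev's inequality and i) yield
\begin{align*}
\abs{\{\abs{G(\cdot,y)}>R^{2-n}\}}&\le\abs{B_R}+CR^{2n}R^{-n}\le CR^n,\\
\abs{\{\abs{DG(\cdot,y)}>R^{1-n}\}}&\le\abs{B_R}+CR^{2n-2}R^{2-n}\le CR^n.
\end{align*}
These are ii) and iii), with $t=R^{2-n}$ and $t=R^{1-n}$, respectively.

Next we verify Definition \ref{def}. Property a) follows from the construction
and \eqref{agree}. For b), let $r\to0$ in $\dv v_r=0$ and in \eqref{vr} with
$\varphi\in C^\infty_0(\Omega)^n$; the right side of \eqref{vr} tends to
$\varphi^k(y)$ by \eqref{delta}. For c), denote the right side of \eqref{rep} by
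$U(y)$. As $r\to0$, the right side of \eqref{dual} tends to $U^k(y)$. By
\eqref{delta}, the left side tends to $u^k(y)$ whenever
$\fint_{B_r(y)}\abs{u-u(y)}^2\,dx\to0$. So $u=U$ at all such points, and by the
Lebesgue differentiation theorem $u=U$ almost everywhere.

To obtain \eqref{rep} at every point, we show that $U$ is continuous. Fix
$y_0\in\Omega$ and $s\in(n,\infty)$. By \eqref{glob} with $q=s/(s-1)$ and the
Poincar\'e inequality, $\abs{U(y)}$ is at most a constant times the $L^s$-norm
of the data, uniformly for $y$ near $y_0$. For $0<\delta<d_{y_0}$ put
$E=\Omega\setminus B_\delta(y_0)$, and let $u_\delta$ and $U_\delta$ correspond
to the data
\[
f1_E,\qquad f_\alpha1_E,\qquad (g-(g)_E)1_E.
\]
These converge to $f,f_\alpha,g$ in $L^s$ as $\delta\to0$, so $U_\delta\to U$
uniformly near $y_0$. In $B_\delta(y_0)$ the function $u_\delta$ is a null
solution, hence continuous, and therefore equal to $U_\delta$ at every point.
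Thus each $U_\delta$ is continuous at $y_0$, and so is $U$.

\subsubsection{Proof of \eqref{sym} and \eqref{ptw}}
Exchanging $\sL$ and $\sL^*$, we obtain from $\phi^*_{r;x,l}$ the fields
$v^*_{r;x,l}$ and the Green function $(G^*,\Pi^*)$, with the same estimates. Let
$x\ne y$ and $r=\min\{d_x,d_y,\abs{x-y}/2\}$, so that $B_r(x)$ and $B_r(y)$ are
disjoint balls in $\Omega$. Set
\[
w=v_{r;y,k},\qquad w^*=v^*_{r;x,l}.
\]
Then $w$ is an $\sL$-null solution in $B_r(x)$, and $w^*$ is an $\sL^*$-null
solution in $B_r(y)$. We use \eqref{agree} and Lemma \ref{lem:mv} at both poles,
and test the equation of each field with the other. This gives
\[
G^{lk}(x,y)=\int_\Omega\phi^*_{r;x,l}\cdot w\,dz=a(w,w^*)
=\int_\Omega\phi_{r;y,k}\cdot w^*\,dz=(G^*)^{kl}(y,x),
\]
which is \eqref{sym}. By \eqref{en}, the middle term satisfies
$\abs{a(w,w^*)}\le Cr^{2-n}$. If $\abs{x-y}<d_y/2$, then $d_x>d_y/2$ and
$r=\abs{x-y}/2$, so \eqref{ptw} follows. The same argument applies to $G^*$.
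This proves Theorem \ref{thm1}.\qed

\begin{remark}
The proof used (A0) only through (D). It used (A1) only through the continuity
of null solutions and \eqref{moser}, which is the form of the hypothesis in
\cite{R}. The theorem therefore holds under these weaker assumptions, with
constants depending on $K$ and on the constant in \eqref{moser}. In particular,
no modulus of continuity is needed for \eqref{sym} to hold at every pair
$x\ne y$.
\end{remark}

\subsection{Proof of Theorem \ref{thm2}}
In this proof $C=C(n,\lambda,A_2)$. Let $z\in\Omega$ and $0<r<\diam\Omega$.
Suppose that $(u,p)$ is the weak solution of \eqref{SP} or (SP$^*$) with
$f_\alpha=0$, $g=0$, and a force $f\in L^2(\Omega)^n$ that vanishes in
$\Omega_r(z)$. Then
\begin{equation}\label{bdry}
\norm{u}_{L^\infty(\Omega_{r/2}(z))}
\le Cr^{1-n/2}\norm{u}_{L^{2^*}(\Omega_r(z))}.
\end{equation}
For bounded $f$ this follows from (A2) and H\"older's inequality. In general,
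apply that case to $f1_{\{\abs{f}\le m\}}$ and let $m\to\infty$; the velocities
converge to $u$ in $L^{2^*}(\Omega)^n$ by \eqref{energy}.

Now let $x\ne y$ and $r=\abs{x-y}/2$. For bounded $f$ vanishing in
$\Omega_r(y)$, we combine \eqref{rep}, \eqref{bdry} with $z=y$, and
\eqref{energy} to get
\[
\bigg|\int_\Omega G(\cdot,y)^{\tr}f\,dz\bigg|=\abs{u(y)}
\le Cr^{1-n/2}\norm{f}_{2_*}.
\]
By duality, $\norm{G(\cdot,y)}_{L^{2^*}(\Omega\setminus B_r(y))}\le Cr^{1-n/2}$.
Put $\rho=\min\{r,d_y\}$. On $\Omega_r(x)\subset\Omega\setminus B_r(y)$ the
force $\phi_{\rho;y,k}$ vanishes, and $G^{\cdot k}(\cdot,y)=v_{\rho;y,k}$ by
\eqref{agree}. Applying \eqref{bdry} to $v_{\rho;y,k}$ with $z=x$, we conclude
that
\[
\abs{G^{\cdot k}(x,y)}
\le Cr^{1-n/2}\norm{G(\cdot,y)}_{L^{2^*}(\Omega_r(x))}\le Cr^{2-n}.
\]
This proves Theorem \ref{thm2}.\qed

\end{document}
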